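\documentclass[12pt, draftcls, onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\P{\operatorname{P}}
\def\E{\operatorname{E}}
\def\kl{\operatorname{kl}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{A Short Proof of the Capacity Bounds for a Class of Multicast Tree Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the lower and upper bounds of Lee and Chung on the capacity of multicast tree networks in which every node has at most one noisy child. For achievability, decode-and-forward (DF) and compress-and-forward (CF) are taken out of the network analysis. They are used on a single link, only to produce an input distribution and a deterministic quantizer. Every node then applies a random mapping, and the error analysis reduces to one inequality. The converse uses one Markov chain and a two-line induction. We also correct one clause of the original statement. Its cardinality bound for the DF auxiliary variable in the upper bound is valid for one or two destinations, but a counterexample shows that it must in general grow with the number of destinations.
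\end{abstract}

\section{Introduction}\label{sec:intro}
In this paper, we study the multicast of one message from the root of a tree of relays to several groups of leaves. The study of relay networks goes back to van der Meulen~\cite{Meulen}. Cover and El Gamal~\cite{CoverElGamal} introduced decode-and-forward (DF), compress-and-forward (CF), and their combination. Kang and Ulukus~\cite{KangUlukus} proved that the combination is optimal for diamond networks with one noisy and one noiseless relay. Lee and Chung~\cite{LeeChung} extended this result to trees in which every node has at most one noisy child. They obtained lower and upper bounds on the multicast capacity, which coincide for a single destination. General achievability theorems that accommodate both DF and CF have since been developed in~\cite{Unified,NNCPDF,LiuLi}. They require a code structure to be specified and the resulting constraints to be evaluated, and they give no converse. We know of no shorter proof of the tree bounds than that of~\cite{LeeChung}.

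The scheme in~\cite{LeeChung} carries cloud, satellite, and compression codebooks through the whole tree. Its analysis involves ten kinds of error events, four typicality lemmas, and a Fourier--Motzkin elimination. We shorten the proof by separating what happens on one link from what happens in the tree.
\begin{itemize}
\item Achievability: Three entropy estimates turn the auxiliary variables of a link into an input distribution and a deterministic quantizer. Apart from Fano's inequality and the law of large numbers, the only tools are two point-to-point results, the Slepian--Wolf theorem~\cite{SlepianWolf} and the strong functional representation lemma~\cite{LiElGamal}. The network code then has one random table per node and no auxiliary variables. Its analysis consists of one bad event and one inequality.
\item Converse: Passing a block through the channel one letter at a time gives a Markov chain, from which the single-letter bounds follow. The induction on the tree involves no cuts.
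\end{itemize}

Several ingredients come from earlier work. The recursion on the tree, the recursive decoding lists, and the three ways in which a wrong input can survive are from~\cite{LeeChung}. The auxiliary variables of the converse are from~\cite{KangUlukus}, and the telescoping form of the Csisz\'ar sum identity is as in~\cite{Kramer}. Relaying by random mapping or hashing appears in~\cite{ACLY,CoverKim,ADT}. The use of a Slepian--Wolf bin as a channel code is classical~\cite{CsiszarKorner,OSRB}, and a related duality for diamond networks is noted in~\cite{KangUlukus}. Li and El Gamal~\cite{LiElGamal} used their lemma in a similar spirit to reduce Gelfand--Pinsker coding to point-to-point coding. The contribution here is the reduction of DF and CF to random mapping (Lemma~\ref{lem:link}), the analysis that it permits, and the correction of the cardinality bound.

The rest of the paper is arranged as follows. Section~\ref{sec:model} describes the networks, and Section~\ref{sec:main} states the bounds. Sections~\ref{sec:ach} and~\ref{sec:ub} prove the lower and the upper bound. Section~\ref{sec:diamond} gives the counterexample, on which the proof of the bounds does not depend. Section~\ref{sec:conclusion} concludes.

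We write $[i:j]=\{i,\ldots,j\}$, $x_i^j=(x_i,\ldots,x_j)$, and $x^j=x_1^j$. All alphabets are finite. Logarithms are to base 2, except in Appendix~\ref{app:counter}.

\section{Model}\label{sec:model}
The nodes $[1:N]$ form a tree whose root, node 1, is the source. A non-leaf node $k$ sends $X_k$. Its \emph{noisy child} $n_k$ receives $Y_{n_k}$ through a memoryless channel $p(y_{n_k}|x_k)$, and each node $j$ in its possibly empty set $M_k$ of \emph{noiseless children} receives $Y_j=X_k$. The noises of different channels are independent. Let $Z_k=M_k\cup\{n_k\}$, and let $T_k$ consist of $k$ and its descendants.

There are $K$ destinations. Destination $d$ observes the outputs at a nonempty set $D_d$ of leaves, and these sets may overlap. Let $G_d=\{k: T_k\cap D_d\neq\emptyset\}$. A non-leaf node that has no noisy child is given a dummy one, namely a leaf with constant output that belongs to no destination. This changes neither the capacity nor the bounds.

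In a $(2^{nR},n)$ code, the source maps a uniform message $W_1\in[1:2^{nR}]$ to $X_1^n$, relay $k$ chooses $X_{k,i}$ as a function of $Y_k^{i-1}$, and each destination estimates $W_1$ from its observations. Let $P_e^{(n)}$ be the probability that some estimate is wrong. The capacity $C$ is the supremum of the rates $R$ for which some sequence of codes has $P_e^{(n)}\to0$.

\section{Main Results for Multicast Tree Networks}\label{sec:main}
For a channel $p(y|x)$ and a distribution
\begin{align}
p(u,x)\,p(y|x)\,p(\hat y|u,y), \label{eq:dist}
\end{align}
define
\begin{align*}
a&=I(U;Y)+H(X|U)=H(U,X)-H(U|Y),\\
b&=I(U;Y)+I(X;\hat Y|U)=a-H(X|U,\hat Y),\\
c&=I(Y;\hat Y|U,X)=H(\hat Y|U,X)-H(\hat Y|U,Y).
\end{align*}
Let $a_k,b_k,c_k$ be these quantities for the variables $(U_k,X_k,Y_{n_k},\hat Y_{n_k})$ of a non-leaf node $k$.

A \emph{cut} for destination $d$ is a set $S\subseteq G_d\setminus D_d$ that contains node 1, contains the parent of each of its other nodes, and is the union of the three disjoint sets
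\begin{align*}
A_{S,d}&=\{k\in S: Z_k\cap S=\emptyset,\ M_k\cap G_d\neq\emptyset\},\\
B_{S,d}&=\{k\in S: n_k\in G_d\setminus S,\ M_k\cap G_d\subseteq S\},\\
C_{S,d}&=\{k\in S: Z_k\cap G_d\subseteq S\}.
\end{align*}
These are the cuts classified in~\cite[Table I]{LeeChung}. The minimum cut value for destination $d$ is
\begin{align*}
R_d=\min_S\Big(\sum_{k\in A_{S,d}}a_k+\sum_{k\in B_{S,d}}b_k-\sum_{k\in C_{S,d}}c_k\Big).
\end{align*}

\begin{theorem}\label{thm:main}
The capacity of a multicast tree network satisfies
\begin{align}
C&\geq\max_{\prod_k p(u_k,x_k)p(\hat y_{n_k}|u_k,y_{n_k})}\ \min_{d\in[1:K]}R_d,\label{eq:lower}\\
C&\leq\max_{\prod_k p(u_k,x_k)}\ \min_{d\in[1:K]}\ \max_{\prod_k p(\hat y_{n_k}|u_k,y_{n_k})}R_d.\label{eq:upper}
\end{align}
The lower bound holds for every choice of auxiliary alphabets. The upper bound holds with
\begin{align}
|\mathcal U_k|\leq|\mathcal X_k|+2K,\qquad |\hat{\mathcal Y}_{n_k}|\leq|\mathcal U_k||\mathcal Y_{n_k}|+1.\label{eq:card}
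\end{align}
\end{theorem}

\begin{remark}
In~\cite[Theorem 1]{LeeChung}, both bounds are stated with $|\mathcal U_k|\leq|\mathcal X_k|+4$ and $|\hat{\mathcal Y}_{n_k}|\leq|\mathcal U_k||\mathcal Y_{n_k}|+2$, and the reader is referred to the method of~\cite{KaspiBerger} for these sizes. Theorem~\ref{thm:main} contains that statement in full for $K\leq2$. For larger $K$, it contains all of it except the constant 4 in the upper bound. That exception is unavoidable: Theorem~\ref{thm:counter} shows that no constant independent of $K$ is valid there.
\end{remark}

Cuts enter the proof only through the following lemma.
\begin{lemma}\label{lem:rec}
Fix $d$. Let $r_k=\infty$ for $k\in D_d$, let $r_k=0$ for $k\notin G_d$, and for all other $k$ let
\begin{align}
r_k=\min\{a_k,\ b_k+s_k,\ r_{n_k}+s_k-c_k\},\qquad s_k=\sum_{j\in M_k}r_j.\label{eq:rec}
\end{align}
Then $r_1=R_d$.
\end{lemma}
\begin{IEEEproof}
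We show by induction from the leaves that $r_k$ is the minimum cut value of $T_k$ for $k\in G_d\setminus D_d$. Placing $k$ in $A_{S,d}$, $B_{S,d}$, or $C_{S,d}$ determines which of its children lie in $S$. The cut is then minimized separately in the subtrees of those children. This gives the three terms of (\ref{eq:rec}), where an infinite term corresponds to the forbidden inclusion of a node of $D_d$. The first choice is unavailable if $M_k\cap G_d=\emptyset$, but then $a_k\geq b_k=b_k+s_k$. The second is unavailable if $n_k\notin G_d$, but then $b_k\geq0\geq r_{n_k}-c_k$. These two cases exclude each other, so an unavailable term never changes the minimum.
\end{IEEEproof}

\section{Achievability}\label{sec:ach}
The following lemma concerns a single link and is the only place in this section where $U$ and $\hat Y$ are used. We prove it at the end of the section.

\begin{lemma}\label{lem:link}
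Fix a distribution (\ref{eq:dist}) and $\epsilon>0$, and let $m$ be sufficiently large. For every multiple $n$ of $m$, there are a pmf $P$ on $\mathcal X^n$, a map $\varphi$ from $\mathcal Y^n$ to a finite set $\mathcal V$, and a set $\mathcal E\subseteq\mathcal X^n\times\mathcal V$ such that
\begin{subequations}\label{eq:E}
\begin{align}
P(x^n)&\leq2^{-n(a-\epsilon)}&&\text{for every }(x^n,v)\in\mathcal E,\label{eq:Ea}\\
P\{x^n:(x^n,v)\in\mathcal E\}&\leq2^{-n(b-\epsilon)}&&\text{for every }v,\label{eq:Eb}\\
|\{v:(x^n,v)\in\mathcal E\}|&\leq2^{n(c+\epsilon)}&&\text{for every }x^n.\label{eq:Ec}
\end{align}
\end{subequations}
Moreover, if $X^n\sim P$ is sent over the channel, then $\P\{(X^n,\varphi(Y^n))\in\mathcal E\}\to1$ as $n\to\infty$.
\end{lemma}

Fix a distribution in (\ref{eq:lower}) and $\epsilon>0$. Take $(P_k,\varphi_k,\mathcal E_k)$ from Lemma~\ref{lem:link} for every non-leaf node $k$, with a common $m$. We let each node receive its whole block before it transmits. This costs nothing in the limit: $B$ messages can be pipelined through the tree in $B+N$ blocks, with at most $B$ times the error probability, and we let $n\to\infty$ and then $B\to\infty$.

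\subsubsection{Codebook generation}
Every node $k$ has an \emph{input} $w_k$ in a finite set $\mathcal W_k$. The input of the source is the message. The input of a noiseless child is its received block, and the input of the noisy child $n_k$ is $\varphi_k(y_{n_k}^n)$. For every non-leaf node $k$ and every $w\in\mathcal W_k$, draw $x_k^n(w)\sim P_k$, all independently.

\subsubsection{Processing at the source and the relays}
Node $k$ sends $x_k^n(w_k)$.

\subsubsection{Decoding at the destinations}
Destination $d$ forms lists $\mathcal L_k\subseteq\mathcal W_k$, starting from the leaves. It sets $\mathcal L_k=\{w_k\}$ for $k\in D_d$ and $\mathcal L_k=\mathcal W_k$ for $k\notin G_d$. For any other $k$, it puts $w$ in $\mathcal L_k$ if
\begin{align*}
x_k^n(w)\in\mathcal L_j\ \text{ for all }j\in M_k\qquad\text{and}\qquad(x_k^n(w),v)\in\mathcal E_k\ \text{ for some }v\in\mathcal L_{n_k}.
\end{align*}
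It outputs an element of $\mathcal L_1$, if there is one.

\subsubsection{Analysis of the probability of error}
Let the transcript $\tau$ consist of the message and all transmitted and received blocks. Each non-leaf node reads one entry of its table, at a position that is determined before the table is consulted. Hence the block sent by node $k$ has pmf $P_k$. Furthermore, given $\tau$, the unread entries are still independent with their original pmfs. Call $\tau$ \emph{good} if $(x_k^n(w_k),w_{n_k})\in\mathcal E_k$ for all non-leaf $k$. By Lemma~\ref{lem:link}, $\tau$ is good with probability tending to one.

Fix $d$ and condition on a good $\tau$. By induction, $w_k\in\mathcal L_k$ for all $k$. Let
\begin{align*}
\pi_k=\max_{w\neq w_k}\P\{w\in\mathcal L_k\,|\,\tau\},
\end{align*}
where an empty maximum is zero. Then $\pi_k=0$ for $k\in D_d$ and $\pi_k\leq1$ for $k\notin G_d$. For any other $k$, we claim that
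\begin{align}
\pi_k\leq2^{-n(a_k-\epsilon)}+\Big(2^{-n(b_k-\epsilon)}+2^{n(c_k+\epsilon)}\pi_{n_k}\Big)\prod_{j\in M_k}\pi_j.\label{eq:key}
\end{align}
To see this, fix $w\neq w_k$. The list $\mathcal L_j$ depends only on the unread entries in $T_j$, so $x_k^n(w)$ and the lists of the children of $k$ are mutually independent. By (\ref{eq:Ea}), $x_k^n(w)$ equals the transmitted block with probability at most $2^{-n(a_k-\epsilon)}$. Any other value $x^n$ lies in the lists of all noiseless children with probability at most $\prod_{j\in M_k}\pi_j$. By (\ref{eq:Ec}), the probability that $(x^n,v)\in\mathcal E_k$ for some $v\in\mathcal L_{n_k}$ is at most
\begin{align*}
\mathbf 1\{(x^n,w_{n_k})\in\mathcal E_k\}+2^{n(c_k+\epsilon)}\pi_{n_k}.
\end{align*}
Averaging over $x^n\sim P_k$ and using (\ref{eq:Eb}) gives (\ref{eq:key}).

The three terms of (\ref{eq:key}) match those of (\ref{eq:rec}), so induction gives $\pi_k\leq(3\cdot2^{n\epsilon})^{|T_k|}\,2^{-nr_k}$. By Lemma~\ref{lem:rec} and the union bound, the error probability averaged over the tables is at most
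\begin{align*}
\P\{\tau\text{ is not good}\}+3^N\sum_{d=1}^K2^{-n(R_d-R-N\epsilon)}.
\end{align*}
This tends to zero if $R<\min_dR_d-N\epsilon$. Since $\epsilon$ is arbitrary, (\ref{eq:lower}) follows.

\subsubsection*{Proof of Lemma~\ref{lem:link}}
Let $(\bU,\bX,\bY)$ consist of $m$ i.i.d.\ copies of $(U,X,Y)$. We use the following two results.
\begin{itemize}
\item The Slepian--Wolf theorem~\cite{SlepianWolf}: There are a function $F$ of $\bU$ with at most $2^{mH(U|Y)+o(m)}$ values and a function $\tilde\bU$ of $(F,\bY)$ such that $\P\{\tilde\bU\neq\bU\}\to0$ as $m\to\infty$.
\item The strong functional representation lemma~\cite[Theorem 1]{LiElGamal}: For finite-valued $(A,B)$, there are a finite-valued $\Gamma$ independent of $A$ and a function $g$ such that $(A,g(A,\Gamma))$ has the law of $(A,B)$ and $H(g(A,\Gamma)|\Gamma)\leq I(A;B)+\log(I(A;B)+1)+4$.
\end{itemize}
Apply the second result to $m$ i.i.d.\ copies of $A=(U,Y)$ and $B=(U,\hat Y)$, and take $\Gamma$ independent of $(\bU,\bX,\bY)$. Put
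\begin{align*}
Q=(F,\Gamma),\qquad V_0=g(\bU,\bY,\Gamma),\qquad V=g(\tilde\bU,\bY,\Gamma).
\end{align*}
Since $X\leftrightarrow(U,Y)\leftrightarrow\hat Y$, the tuple $(\bU,\bX,\bY,V_0)$ has the law of $m$ i.i.d.\ copies of $(U,X,Y,(U,\hat Y))$. Also, $Q\leftrightarrow\bX\leftrightarrow\bY$, and $V$ is a function of $(Q,\bY)$.

By Fano's inequality, $H(V|V_0)$, $H(V_0|V)$, and $H(\bU|\bY,F)$ are $o(m)$. So is $H(\bU|\bX,F)$, because it equals $H(\bU|\bX,\bY,F)$. Therefore,
\begin{align*}
H(\bX|Q)&=H(\bU,\bX)-H(F)-H(\bU|\bX,F)\geq ma-o(m),\\
I(\bX;V|Q)&\geq H(\bX|Q)-H(\bX|V_0)-H(V_0|V)\geq mb-o(m),\\
H(V|\bX,Q)&\leq H(V_0|\bU,\bX,\Gamma)+o(m)\\
&\leq H(V_0|\Gamma)-I(V_0;\bU,\bX)+o(m)\\
&\leq mI(U,\hat Y;U,Y)-mI(U,\hat Y;U,X)+o(m)=mc+o(m),
\end{align*}
where the second-to-last line uses the independence of $\Gamma$ and $(\bU,\bX)$.

Fix $m$ so large that the three final $o(m)$ terms are smaller than $m\epsilon$. Take $n/m$ independent copies of $(Q,\bX,\bY,V)$, and write $(q,x^n,y^n,v)$ for their values. By the weak law of large numbers, the inequalities
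\begin{align}
p(x^n|q)\leq2^{-n(a-\epsilon)},\quad p(x^n|q)\leq2^{-n(b-\epsilon)}p(x^n|v,q),\quad p(v|x^n,q)\geq2^{-n(c+\epsilon)}\label{eq:wlln}
\end{align}
hold with probability tending to one. Fix a $q$ given which they hold with at least this probability. Given $q$, the channel from $x^n$ to $y^n$ is unchanged, and $v$ is a function $\varphi(y^n)$. Let $P=p(\cdot|q)$, and let $\mathcal E$ be the set of pairs $(x^n,v)$ of positive conditional probability that satisfy (\ref{eq:wlln}). The first inequality is (\ref{eq:Ea}). Summing the second over $x^n$ gives (\ref{eq:Eb}), and summing the third over $v$ gives (\ref{eq:Ec}). \hfill$\blacksquare$

\section{Upper Bound}\label{sec:ub}
We need two lemmas, each about a single link. They are proved in Appendices~\ref{app:single} and~\ref{app:card}.

\begin{lemma}\label{lem:single}
Let $Y^n$ be the output of a memoryless channel without feedback for an arbitrary input $X^n$. There is a $p(u,x)$ with the following property. For every $O$ such that $X^n\leftrightarrow Y^n\leftrightarrow O$, there is a $p(\hat y|u,y)$ for which
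\begin{align*}
H(X^n)\leq na,\qquad I(X^n;O)\leq nb,\qquad I(X^n;O)=I(Y^n;O)-nc.
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:card}
Let $p(u,x)$ and $K$ kernels $p(\hat y_d|u,y)$ give the values $a$ and $(b^{(d)},c^{(d)})$, $d\in[1:K]$. They can be replaced by distributions with $|\mathcal U|\leq|\mathcal X|+2K$ and $|\hat{\mathcal Y}_d|\leq|\mathcal U||\mathcal Y|+1$ without decreasing $a$ or any $b^{(d)}$ and without changing any $c^{(d)}$.
\end{lemma}

Fix a $(2^{nR},n)$ code and a destination $d$. Let $O_k$ be the collection of blocks received at $T_k\cap D_d$, and put $Y_1^n=W_1$. At each non-leaf node $k$, apply Lemma~\ref{lem:single} to $(X_k^n,Y_{n_k}^n,O_{n_k})$. The resulting $p(u_k,x_k)$ does not depend on $d$. We claim that $I(Y_k^n;O_k)\leq nr_k$ for all $k$.

The claim is trivial for $k\in D_d$ and for $k\notin G_d$. For any other $k$, we have $Y_k^n\leftrightarrow X_k^n\leftrightarrow O_k$, and the $O_j$, $j\in Z_k$, are conditionally independent given $X_k^n$. Hence, by Lemma~\ref{lem:single} and induction from the leaves,
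\begin{align*}
I(Y_k^n;O_k)\leq I(X_k^n;O_k)&\leq\min\Big\{H(X_k^n),\ I(X_k^n;O_{n_k})+\sum_{j\in M_k}I(Y_j^n;O_j)\Big\}\\
&\leq n\min\big\{a_k,\ \min\{b_k,\,r_{n_k}-c_k\}+s_k\big\}=nr_k.
\end{align*}
Fano's inequality and Lemma~\ref{lem:rec} now give $(1-P_e^{(n)})R-1/n\leq R_d$ for every $d$. Since $R_d$ is nondecreasing in each $a_k$ and $b_k$, Lemma~\ref{lem:card} lets us impose (\ref{eq:card}) at every node. Thus $(1-P_e^{(n)})R-1/n$ is at most the right-hand side of (\ref{eq:upper}), in which the maxima exist by compactness and continuity. Letting $n\to\infty$ completes the proof of Theorem~\ref{thm:main}.

\section{Multicast Diamond Networks}\label{sec:diamond}
In this section, we show that the bound on $|\mathcal U_k|$ in (\ref{eq:card}) has to depend on $K$. Consider the following network with binary inputs. The source has a noisy child, node 2, and noiseless children $\beta_1,\ldots,\beta_K$. Node 2 has noiseless children $\alpha_1,\ldots,\alpha_K$. Each $\alpha_d$ and each $\beta_d$ is joined to a leaf of its own by a binary erasure channel, and the leaves below $\alpha_d$ and $\beta_d$ form destination $d$.

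If node 2 has a binary output, it can simply repeat it, and each $\alpha_d$ can then compress it differently. A single $U_1$ must therefore serve $K$ different compression rates. This leads to the following theorem, proved in Appendix~\ref{app:counter}.

\begin{theorem}\label{thm:counter}
For every positive integer $L$, there is a network of this form whose capacity is strictly larger than the right-hand side of (\ref{eq:upper}) evaluated with $|\mathcal U_1|\leq L$, whatever alphabets are used for the other auxiliary variables.
\end{theorem}

The case $L=6$ contradicts the upper bound with $|\mathcal U_1|\leq|\mathcal X_1|+4$. We do not determine the smallest $K$ for which this happens. The capacity formula of~\cite{LeeChung} for a single destination is not affected.

\section{Conclusion}\label{sec:conclusion}
We gave a short proof of the capacity bounds of Lee and Chung for multicast tree networks. For achievability, DF and CF served only to construct an input distribution and a quantizer on each link, after which random mapping sufficed. For the converse, the same recursion was obtained from one Markov chain per link. We also showed that the auxiliary alphabet in the upper bound must grow with the number of destinations, and that $|\mathcal X_k|+2K$ letters are enough.

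\appendices
\section{Proof of Lemma~\ref{lem:single}}\label{app:single}
Let $J_i=(Y^i,X_{i+1}^n)$ and $U_i=(Y^{i-1},X_{i+1}^n)$, so that $J_{i-1}=(U_i,X_i)$ and $J_i=(U_i,Y_i)$. Since $J_i$ arises from $J_{i-1}$ by passing one letter through the channel,
\begin{align*}
X^n=J_0\leftrightarrow J_1\leftrightarrow\cdots\leftrightarrow J_n=Y^n\leftrightarrow O
\end{align*}
is a Markov chain. Let $T$ be uniform on $[1:n]$ and independent of everything else. Put $U=(T,U_T)$, $X=X_T$, $Y=Y_T$, and $\hat Y=O$. By the Markov chain, these variables have a distribution of the form (\ref{eq:dist}), and $p(u,x)$ does not involve $O$. Telescoping $H(J_i)$ and $H(O|J_i)$ gives
\begin{align*}
H(X^n)-H(Y^n)&=n\big(H(X|U)-H(Y|U)\big),\\
H(O|X^n)-H(O|Y^n)&=n\big(H(\hat Y|U,X)-H(\hat Y|U,Y)\big)=nc.
\end{align*}
The first line and $H(Y^n)\leq nH(Y)$ give $H(X^n)\leq na$. The second line is the claimed equality. Finally, $H(X^n|O)=\sum_iH(X_i|X_{i+1}^n,O)\geq nH(X|U,\hat Y)=n(a-b)$, so $I(X^n;O)\leq nb$. \hfill$\blacksquare$

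\section{Proof of Lemma~\ref{lem:card}}\label{app:card}
On a nonempty bounded polytope of nonnegative vectors defined by $t$ linear equations, an affine function is maximized at a vertex, and a vertex has at most $t$ nonzero coordinates.

First vary the weights $p(u)$, holding $p(x|u)$ and the kernels fixed and preserving $p(x)$. This imposes $|\mathcal X|$ equations and fixes $H(Y)$, so $a$, $b^{(d)}$, and $c^{(d)}$ are affine in the weights. Preserve all $b^{(d)}$ and $c^{(d)}$ with $2K$ more equations, and maximize $a$.

Next, for each $d$, vary the weights $p(\hat y_d)$, holding $p(u,y|\hat y_d)$ and $p(x|u,y)$ fixed and preserving $p(u,y)$. This imposes $|\mathcal U||\mathcal Y|$ equations and keeps the form (\ref{eq:dist}). Both $b^{(d)}=a-H(X|U,\hat Y_d)$ and $c^{(d)}=H(Y|U,X)-H(Y|U,X,\hat Y_d)$ are affine in the weights. Preserve $c^{(d)}$ with one more equation, and maximize $b^{(d)}$. \hfill$\blacksquare$

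\section{Proof of Theorem~\ref{thm:counter}}\label{app:counter}
In this appendix, rates are in nats, $h$ is the binary entropy, and $\kl$ is the binary divergence. The link from the source to node 2 is the Z-channel $\P\{Y=1|X=x\}=\delta x$ with small $\delta>0$. Let $\Lambda=\ln(1/\delta)$. For a given $p(u,x)$, put $\Theta=\P\{X=1|U\}$, and for $\lambda>0$ define
\begin{align*}
\Phi_\lambda(\Theta)=-\E[\Theta]\ln\E[\Theta]-\E\big[\Theta\min\{\ln(1/\Theta),\lambda\}\big].
\end{align*}

\subsubsection{The limit $\delta\to0$}
We show that for fixed $\lambda$, uniformly in $p(u,x)$,
\begin{align}
a=\E h(\Theta)+o(1),\qquad\max_{p(\hat y|u,y)}\big(b-\lambda c/\Lambda\big)=\delta\Phi_\lambda(\Theta)+o(\delta).\label{eq:limit}
\end{align}
Uniformly in $\theta\in[0,1]$, we have $h(\delta\theta)=\delta\theta(\Lambda+1-\ln\theta)+O(\delta^2)$. Hence
\begin{align*}
I(U;Y)=\delta\big(\E[\Theta\ln\Theta]-\E[\Theta]\ln\E[\Theta]\big)+O(\delta^2).
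\end{align*}
This gives the first claim. For the second, we condition on $U$. It suffices to show that for $X\sim\mathrm{Bern}(\theta)$, uniformly in $\theta\in(0,1]$,
\begin{align}
\max_{p(\hat y|y)}\big(I(X;\hat Y)-\lambda I(Y;\hat Y|X)/\Lambda\big)=\delta\theta\max\{\ln(1/\theta)-\lambda,0\}+o(\delta).\label{eq:ib}
\end{align}
The right-hand side is attained by a constant $\hat Y$ or by $\hat Y=Y$, since $I(X;Y)=\delta\theta\ln(1/\theta)+O(\delta^2)$ and $H(Y|X)=\theta h(\delta)$.

For the reverse inequality, let $\rho=\P\{Y=1|\hat Y\}$ and $\gamma=\E[\rho\,\mathbf 1\{\rho>1/\Lambda\}]$, so that $\gamma\leq\E\rho=\delta\theta$. Let $\theta'=\P\{X=1|Y=0\}\geq(1-\delta)\theta$. Then $\P\{X=1|\hat Y\}=\rho+(1-\rho)\theta'$, and so $I(X;\hat Y)\leq\E\kl(\rho+(1-\rho)\theta'\,\|\,\theta')$. This divergence is at most $\rho\ln(1/\theta')$ by convexity, and at most $\rho^2/\theta'$ by the $\chi^2$ bound. Using the former when $\rho>1/\Lambda$ and the latter otherwise, we get
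\begin{align*}
I(X;\hat Y)\leq\gamma\ln(1/\theta')+\frac{\delta\theta}{\Lambda\theta'}\leq\gamma\ln(1/\theta)+o(\delta).
\end{align*}
On the other hand, $\kl(\rho\|\delta\theta)\geq\rho\ln(\rho/\delta)-\rho$ and $\kl\geq0$ give
\begin{align*}
I(Y;\hat Y)=\E\kl(\rho\|\delta\theta)\geq\gamma(\Lambda-\ln\Lambda-1).
\end{align*}
Since $I(X;\hat Y)\leq I(X;Y)=O(\delta)$, it follows that $I(Y;\hat Y|X)/\Lambda\geq\gamma-o(\delta)$. The objective in (\ref{eq:ib}) is thus at most $\gamma(\ln(1/\theta)-\lambda)+o(\delta)$, which proves (\ref{eq:ib}).

\subsubsection{A distribution that needs more than $L$ letters}
Let $\Theta^*$ have mean $1/e$ and take exactly $L+1$ values, all in $(0,1)$. We claim that no $\Theta$ with at most $L$ values satisfies
\begin{align}
\E h(\Theta)\geq\E h(\Theta^*)\qquad\text{and}\qquad\Phi_\lambda(\Theta)\geq\Phi_\lambda(\Theta^*)\ \text{ for all }\lambda>0.\label{eq:dom}
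\end{align}
Suppose that one does. Since $-x\ln x$ is largest at $x=1/e$, the expectation $\E[\Theta\min\{\ln(1/\Theta),\lambda\}]$ is at most the same expectation for $\Theta^*$, for every $\lambda$. Letting $\lambda\to\infty$, or integrating against $j^2e^{-j\lambda}\,d\lambda$, we obtain $\E f_j(\Theta)\leq\E f_j(\Theta^*)$ for
\begin{align*}
f_0(\theta)=\theta\ln(1/\theta),\qquad f_j(\theta)=\theta(1-\theta^j),\quad j\geq1.
\end{align*}
But $h=f_0+\sum_{j\geq1}f_j/(j(j+1))$, so the first inequality of (\ref{eq:dom}) forces equality for every $j$. Hence $\E f(\Theta)=\E f(\Theta^*)$ for every polynomial $f$ that vanishes at 0 and 1. This is false for $f(\theta)=\theta(1-\theta)\prod_i(\theta-\theta_i)^2$, where the $\theta_i$ are the values of $\Theta$. The claim follows.

The laws on $[0,1]$ with at most $L$ atoms form a compact set, on which the functionals in (\ref{eq:dom}) are continuous. So there are $\lambda_1,\ldots,\lambda_K$ and $\kappa>0$, not depending on $\delta$, such that every $\Theta$ with at most $L$ values satisfies
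\begin{align}
\E h(\Theta)\leq\E h(\Theta^*)-\kappa\qquad\text{or}\qquad\Phi_{\lambda_d}(\Theta)\leq\Phi_{\lambda_d}(\Theta^*)-\kappa\ \text{ for some }d.\label{eq:gap}
\end{align}

\subsubsection{The network}
Let $U^*$ correspond to $\Theta^*$, and let $\hat Y_d^*$ attain the maximum in (\ref{eq:limit}) for $\lambda_d$. Write $a^*,b_d^*,c_d^*$ for the resulting values. Give the erasure channels out of $\alpha_d$ and $\beta_d$ the capacities $b_d^*+c_d^*$ and $a^*-b_d^*$, respectively. These equal $I(U^*,\hat Y_d^*;Y)$ and $H(X|U^*,\hat Y_d^*)$, so both lie in $[0,\ln2]$.

We first show that $C\geq a^*$. Run the proof of Lemma~\ref{lem:link} for all the $\hat Y_d^*$ at once, with a common $F$, independent $\Gamma_1,\ldots,\Gamma_K$, and $Q=(F,\Gamma_1,\ldots,\Gamma_K)$. The three entropy estimates hold for each $d$, and by the union bound a single $q$ serves all $d$. This gives one pmf $P$ and $K$ pairs $(\varphi^{(d)},\mathcal E^{(d)})$. Let node 2 repeat its received block $y^n$, and let $\alpha_d$ take $\varphi^{(d)}(y^n)$ as its input. On each erasure link, take $U=X$ uniform and $\hat Y$ constant, so that the value $r$ of its transmitter equals its capacity. For destination $d$, the analysis of Section~\ref{sec:ach} applies with $\alpha_d$ as the noisy child of the source. All three terms of (\ref{eq:rec}) at the source equal $a^*$, so $C\geq a^*$.

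Now suppose that the right-hand side of (\ref{eq:upper}) is at least $a^*$ with $|\mathcal U_1|\leq L$. On every link, $b\leq I(X;Y)$. So for destination $d$, the recursion (\ref{eq:rec}) gives $r_2\leq r_{\alpha_d}\leq b_d^*+c_d^*$ and $s_1=r_{\beta_d}\leq a^*-b_d^*$. The condition $r_1\geq a^*$ then forces
\begin{align*}
a_1\geq a^*,\qquad b_1\geq b_d^*,\qquad c_1\leq c_d^*,
\end{align*}
where $b_1$ and $c_1$ are computed with the kernel chosen for $d$. By (\ref{eq:limit}), the $\Theta$ of $U_1$ satisfies $\E h(\Theta)\geq\E h(\Theta^*)-o(1)$ and $\Phi_{\lambda_d}(\Theta)\geq\Phi_{\lambda_d}(\Theta^*)-o(1)$ for all $d$. For sufficiently small $\delta$, this contradicts (\ref{eq:gap}). \hfill$\blacksquare$

\end{document}
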